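# Survival and expansion of a dipolar droplet crystal in free flight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xi and Saito predicted, from a 10 ms simulation, that a crystal of dipolar droplets expands after release while each droplet keeps its size. We prove a long-time, quantitative form of this prediction for the three-dimensional extended Gross-Pitaevskii equation, with either three-body or Lee-Huang-Yang stabilization. Any number of equal droplets at large spacing $L$ keep their atoms and shapes for $\exp(cL^2)$ expansion times, under arbitrary sufficiently small perturbations. This holds for almost every atom number above the binding threshold, with no uniqueness or spectral assumption. It holds for all times if the data are symmetric or the droplet is nondegenerate. The centers obey Newton's equations, which give an explicit expansion law independent of the stabilizing mechanism.

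---

Droplets appear in a dipolar Bose-Einstein condensate when the dipolar attraction overcomes the contact repulsion and a higher-order repulsion arrests the collapse. The crystals first seen in $^{164}$Dy [1] were attributed to three-body forces [2,3]. Later work identified Lee-Huang-Yang (LHY) fluctuations as the mechanism in dysprosium [4,5], and single droplets in free space were predicted [6] and observed [7]. For both models, global solutions and self-bound ground states are known to exist [8,9].

The time-of-flight prediction of Ref. [2] concerns a whole crystal. Droplets that fly apart without spreading have since been seen in a waveguide [4] and, with polar molecules, in free space [10], but we know of no proof that they persist. The closest theorems treat other equations. Martel, Merle and Tsai proved stability of sums of solitons for local nonlinearities and large relative speeds [11]. For Hartree equations, Newtonian motion is known over finite macroscopic times [12], for specially constructed solutions [13], and for polynomially long times near corrected two-soliton profiles [14]. These works rely on nondegeneracy of the soliton, which is unproved for dipolar droplets. A released crystal also starts at rest, so its relative speeds are small and arise from the interaction itself.

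In this paper, we control the flight from the moment of release, for exponentially long or infinite times. We compare the energy with that of a classical trajectory, as in Ref. [15], and use only the variational characterization of a droplet, as in Ref. [16]. Monotonicity of localized mass and momentum, and the use of several weights to control masses, come from Ref. [11]. The new ingredient is a functional that follows accelerating droplets and whose dissipation bounds the exchange of atoms between them.

Set $\hbar$ and the atomic mass equal to one, and polarize the dipoles along $x_3$. With $n=|\psi|^2$ and $J=\mathrm{Im}\,\bar\psi\nabla\psi$, free flight obeys

$$i\partial_t\psi=-\tfrac12\nabla^2\psi+\mathcal V\psi,\qquad \mathcal V=4\pi an+U*n+\lambda n^q. \tag{1}$$

Here $U=3a_{dd}(1-3x_3^2/|x|^2)/|x|^3$, $a_{dd}>0$, $a<a_{dd}$ and $\lambda>0$. The case $q=2$ is the model of Ref. [2] without loss or damping, and $q=3/2$ is the LHY model. The energy is

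$$E[\psi]=\tfrac12\int|\nabla\psi|^2+\tfrac12\,\mathcal U(n,n)+\frac{\lambda}{q+1}\int n^{q+1}, \tag{2}$$

where $\mathcal U(f_1,f_2)=\int(4\pi af_1+U*f_1)f_2$. Convolution with $U$ is bounded on $L^p$ for $1<p<\infty$. Every $H^1$ datum has a unique global solution that conserves $E$ and $\int n$ [8,9], and these two quantities bound its $H^1$ norm.

Let $e(m)$ be the infimum of $E$ at atom number $m$. Above a threshold $N_c$ it is negative and attained [8]. Dilating a normalized function to atom number $m$ gives the energy $m^{1/3}E_{\rm kin}+mE_{\rm int}$. Hence $e$ is concave, and twice differentiable almost everywhere. We fix such a point $N>N_c$ and put $\mu=e'(N)\le e(N)/N<0$. Since $e(m)\ge-Cm$,

$$e(m)\ge e(N)+\mu(m-N)-C(m-N)^2\qquad(m\ge0). \tag{3}$$

A nonnegative ground state with $N$ atoms solves the stationary equation with chemical potential $\mu$. By standard elliptic estimates, it and its gradient decay exponentially.

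The classical motion of $K$ droplets is

$$y_j''(\tau)=-N\sum_{k\ne j}\nabla U(y_j-y_k). \tag{4}$$

Call a solution *escaping* if it exists for all $\tau\ge0$ and the velocities $y_j'$ tend to pairwise distinct limits $u_j$. At spacing $L$, define

$$v=L^{-3/2},\quad \tau=t/L^{5/2},\quad w=L+vt,\quad z_j=Ly_j(\tau),\quad V_j=\dot z_j.$$

For an escaping solution, fix $\kappa>0$ with $|z_j-z_k|\ge50\kappa w$ for all $t\ge0$, and put $r_j=|x-z_j|/\kappa w$. Let $\Omega$ be the region where all $r_j>2$. The droplet populations and the radiation are measured by

$$N_j=\int_{r_j\le2}n,\qquad R=\int_\Omega(n+|\nabla\psi|^2).$$

**Theorem.** *Fix an escaping solution and nonnegative ground states $Q_1,\dots,Q_K$ with $N$ atoms each. There are $c,C>0$ with the following property. Let $L\ge1/c$ and $0\le\delta\le cv$, and suppose that, for some phases $\alpha_j$,*

$$\Big\|\psi(0)-\sum_je^{i\alpha_j+iV_j(0)\cdot x}Q_j(x-x_j)\Big\|_{H^1}\le\delta,\qquad|x_j-z_j(0)|\le L^{5/2}\delta. \tag{5}$$

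*Put $\eta=\delta/v+1/L$. Then, for $0\le\tau\le\exp(c/\eta^2)$,*

$$\begin{gathered}|N_j-N|\le C\eta v,\qquad R\le C(\eta v)^2,\\ \int_{r_j\le2}|x-z_j|^2n\le C(\eta w)^2,\qquad\int_{r_j\le2}\frac{|J-V_jn|^2}{n}\le C(\eta v)^2.\end{gathered} \tag{6}$$

*Moreover, the $H^1$ distance from $\psi(t)$ to the sums $\sum_je^{iV_j\cdot x}\tilde Q_j$, with $\tilde Q_j$ ground states of $N$ atoms, tends to zero as $L\to\infty$, uniformly over these times.*

*All conclusions hold for every $t\ge0$ in either of two cases.*

*(a) Up to constant phases, $\psi(0)$ is invariant under a group of orthogonal maps that preserve $U$ and permute the $y_j$ transitively.*

*(b) $\delta\le cv^2$, and all $Q_j$ equal an even ground state $Q$ such that*

$$\inf_\zeta\|\rho-Q(\cdot-\zeta)\|_2^2\le C'\{E[\rho]-e(m)+(m-N)^2\},\qquad m=\int\rho^2, \tag{H}$$

*for some $C'$ and all $\rho\ge0$ for which the expression in braces is small.*

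Thus the centers and velocities follow Eq. (4) with relative error $O(\eta)$. For $\delta\le L^{-5/2}$, the error is $O(1/L)$ and the time range is $\exp(cL^2)$, after reducing $c$. Condition (H) expresses uniqueness and nondegeneracy of the droplet. We do not prove it, and it is used only in case (b).

**Corollary.** *The theorem applies to every configuration released from rest in the plane $x_3=0$. If the configuration was a classical equilibrium in a harmonic trap with in-plane frequencies $\omega_x,\omega_y$, then*

$$\sum_j|V_j(\infty)|^2=\frac23\sum_j\big[\omega_x^2z_{j,1}(0)^2+\omega_y^2z_{j,2}(0)^2\big]. \tag{7}$$

*For $\omega_x=\omega_y=\omega$, the pattern expands without deformation, $z_j(t)=b(t)z_j(0)$, where*

$$\ddot b=\frac{\omega^2}{b^4},\qquad b(t)=\sqrt{\tfrac23}\,\omega t+\frac{\sqrt\pi\,\Gamma(2/3)}{\Gamma(1/6)}+O\big((\omega t)^{-2}\big). \tag{8}$$

*Proof.* The motion stays planar, where $U$ is repulsive, so there are no collisions. The following escape argument is classical in kind [17]. With $\mathcal W=N\sum_{j<k}U(y_j-y_k)$, homogeneity gives

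$$\frac{d}{d\tau}\Big[\tfrac12\sum_j|y_j-\tau y_j'|^2+\tau^2\mathcal W\Big]=-\tau\mathcal W\le0.$$

All distances are therefore at least $c\tau^{2/3}$. Hence $y_j''=O(\tau^{-8/3})$ and $y_j=u_j\tau+O(1)$. Because the distances diverge, the $u_j$ are distinct.

In equilibrium, $\dot V_j(0)=(\omega_x^2z_{j,1},\omega_y^2z_{j,2},0)$. Energy conservation and Euler's relation for degree $-3$ give Eq. (7). In the isotropic case, the scaling ansatz (compare Ref. [18]) solves Eq. (4), with $\dot b^2=\frac23\omega^2(1-b^{-3})$. Integration gives Eq. (8). ∎

We now prove the theorem. Implied constants do not depend on $L$, $\delta$ or $t$. Put $Y=x/w$ and $s=\ln(1+\tau)$, so that $ds=v\,dt/w$ and $w^{-3}=v^2e^{-3s}$. Equation (4) gives

$$|V_j-vu_j|\lesssim ve^{-3s},\qquad|\dot V_j|\lesssim w^{-4},\qquad|\ddot V_j|\lesssim vw^{-5}.$$

There is also a $\tau_0$ such that $|z_j/w-u_j|\le\kappa$ for $\tau\ge\tau_0$.

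We need a smooth convex weight $\varphi(Y)$. Start from a radial convex function equal to $\frac12|Y|^2-c_0$ on a large ball and affine in $|Y|$ far away. Within $14\kappa$ of $u_j$, replace it by

$$u_j\cdot Y-\tfrac12|u_j|^2+\int_0^{|Y-u_j|}r\vartheta(r)\,dr,$$

where $\vartheta$ increases smoothly from $0$ on $r\le7\kappa$ to $1$ on $r\ge13\kappa$. Choose $c_0$ so that the pieces match. Then $\varphi$ is affine for $|Y-u_j|\le7\kappa$, and its Hessian is the identity for $14\kappa\le|Y-u_j|\le20\kappa$.

Let $\chi(r)$ be a smooth cutoff equal to $1$ for $r\le5$ and $0$ for $r\ge6$, and put $\chi_j=\chi(r_j)$. Define

$$\begin{aligned}A^0&=v\nabla\varphi(Y),& A&=A^0+\sum_j\chi_j(V_j-A^0),\\ B^0&=v^2(Y\cdot\nabla\varphi-\varphi),& B&=B^0+\sum_j\chi_j\big[\tfrac12|V_j|^2+\dot V_j\cdot(x-z_j)-B^0\big].\end{aligned} \tag{9}$$

We have $A=O(v)$ and $B=O(v^2)$, while $A-A^0=O(ve^{-3s})$ and $B-B^0=O(v^2e^{-3s})$. In these bounds each space derivative gains a factor $1/w$, and each time derivative a factor $v/w$.

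With $z_{jk}=z_j-z_k$ and $W=N^2\sum_{j<k}U(z_{jk})$, our functional is

$$F=E[\psi]-\mu\int n+\int(Bn-A\cdot J)-W-K[e(N)-\mu N]. \tag{10}$$

We also use

$$T=\int\frac{|J-An|^2}{n},\qquad\Delta=\max_j|N_j-N|,\qquad I=\int\sigma n,\qquad P=I/w^2.$$

Here $\sigma=(\kappa w)^2S(\min_jr_j)$, where $S$ is smooth and nondecreasing, equals $r^2$ for $r\le4$, and is constant for $r\ge5$. Finally, put

$$G_0=\Delta^2+w^{-3}\Delta+w^{-5}I+w^{-7},\qquad G=\max(F,0)+G_0.$$

The interaction between droplets enters through one expansion. Let $\rho=|\psi|$ and $\rho_j=\theta_j\rho$, where $0\le\theta_j\le1$, $\theta_j=1$ for $r_j\le1$, and $\theta_j=0$ for $r_j>4$. Put $m_j=\int\rho_j^2$ and $\xi_j=\int(x-z_j)\rho_j^2$. If $|\nabla^lf|\lesssim w^{-3-l}$ for $l\le4$ within $8\kappa w$ of $z_{jk}$, Taylor's formula gives

$$\iint f(x-x')\rho_j^2(x)\rho_k^2(x')=N^2f(z_{jk})+N\nabla f(z_{jk})\cdot(\xi_j-\xi_k)+O\big(w^{-3}\max_i|m_i-N|+w^{-5}I\big). \tag{11}$$

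**Lemma 1 (coercivity).** *If $L$ is large and $P\le P_0$, a small constant, then $T+R\lesssim G$ and $F\ge-CG_0$.*

*Proof.* Completing the square gives

$$E[\psi]+\int(Bn-A\cdot J)=\tfrac12T+E[\rho]+\int(B-\tfrac12|A|^2)n.$$

Divide $1\le r_j\le2$ into four equal layers, numbered outward. For the $l$th layer, choose smooth cutoffs with $\sum_{j=0}^K\theta_j^2=1$ and gradients $O(1/w)$. For $j\ge1$, $\theta_j$ equals $1$ inside that layer around $z_j$ and $0$ outside it. Put $\rho_0=\theta_0\rho$. Let $M_l$ count the atoms outside the $l$th layers, and let $M_0=\int n$.

Splitting $\rho$ into $\rho_0,\dots,\rho_K$ changes the kinetic energy by $O(w^{-2}M_{l-1})$ and does not increase $\int n^{q+1}$. The quartic term splits as

$$\tfrac12\mathcal U(n,n)=\tfrac12\sum_{j\ge1}\mathcal U(\rho_j^2,\rho_j^2)+\sum_{1\le j<k}\mathcal U(\rho_j^2,\rho_k^2)+\mathcal U(n-\tfrac12\rho_0^2,\rho_0^2).$$

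In the last term, the density in the balls $r_j\le\frac12$ contributes $O(w^{-3})\|\rho_0\|_2^2$. The remaining density has integral $O(P)$ and bounded $L^3$ norm, so its $L^2$ norm is $O(P^{1/4})$. By Sobolev's inequality, the last term is $O(w^{-3}+P^{1/4})\|\rho_0\|_{H^1}^2$.

Next,

$$\int(B-\tfrac12|A|^2)n=\sum_j\dot V_j\cdot\xi_j+O(v^2)\|\rho_0\|_2^2.$$

By Eqs. (4) and (11), the pair terms sum to $W-\sum_j\dot V_j\cdot\xi_j$, up to the error in Eq. (11). The terms linear in $\xi_j$ cancel.

Put $X_j=E[\rho_j]-e(m_j)\ge0$. Apply Eq. (3), with $|m_j-N|\le\Delta+\|\rho_0\|_2^2$ and $\|\rho_0\|_2^2\lesssim P$. Since $\mu<0$, the positive terms $\frac12\|\nabla\rho_0\|_2^2-\mu\|\rho_0\|_2^2$ absorb all errors involving $\rho_0$. Thus

$$\tfrac12T+\sum_jX_j+c\|\rho_0\|_{H^1}^2\le F+C(G_0+w^{-2}M_{l-1}). \tag{12}$$

Since $M_l\le\|\rho_0\|_2^2$, the first three layers give $M_3\lesssim G+w^{-6}$. For the fourth layer, the left side of Eq. (12) is therefore at most $F+CG_0+Cw^{-2}G$. This gives the lower bound on $F$, and

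$$T+\sum_jX_j+\|\rho_0\|_{H^1}^2\lesssim G. \tag{13}$$

Finally, $\rho_0=\rho$ on $\Omega$, so $R\lesssim\|\rho_0\|_{H^1}^2+T$. ∎

To follow $F$ in time, put $D=\nabla-ivY$ and

$$\mathcal D=\int_{\text{all }r_j>5}\overline{D\psi}\cdot(\mathrm{Hess}\,\varphi)D\psi\ge0,\qquad\mathcal N=\int_{\text{all }r_j>4}(n^2+n^3).$$

**Lemma 2 (almost monotonicity).**

$$\frac{dF}{ds}\le-\mathcal D+C\big(e^{-2s}R+\mathcal N+w^{-3}\Delta+w^{-5}I\big). \tag{14}$$

*Proof.* The local conservation laws, valid in $H^1$ by regularization, give

$$\begin{aligned}\frac d{dt}\int(Bn-A\cdot J)={}&\int\Big[n\,\partial_tB+(\nabla B-\partial_tA)\cdot J-\sum_{i,l}\partial_iA_l\,\mathrm{Re}(\partial_i\bar\psi\,\partial_l\psi)\Big]\\&+\int\big(\tfrac14n\nabla^2\mathrm{div}A-p\,\mathrm{div}A\big)+\Phi(n,n).\end{aligned} \tag{15}$$

Here $p=2\pi an^2+\lambda q\,n^{q+1}/(q+1)$, and

$$\Phi(f_1,f_2)=\tfrac12\int\big[f_1A\cdot\nabla(U*f_2)+f_2A\cdot\nabla(U*f_1)\big].$$

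On $r_j\le5$, the square bracket in Eq. (15) equals $\ddot V_j\cdot(x-z_j)n$. For the fields $A^0,B^0$, direct substitution shows that it equals $-(v/w)\overline{D\psi}\cdot(\mathrm{Hess}\,\varphi)D\psi$. Outside the balls $r_j\le5$, the differences $A-A^0$ and $B-B^0$ add $O(e^{-3s}Rv/w)$ to its integral. The second integral in Eq. (15) is $O\big((w^{-2}R+\mathcal N)v/w\big)$, because $\mathrm{div}A$ vanishes in these balls.

The form $\Phi$ is a commutator with off-diagonal kernel $\frac12[A(x)-A(x')]\cdot\nabla U(x-x')$. Calderón's commutator theorem [19] gives $|\Phi(f_1,f_2)|\lesssim\|\nabla A\|_\infty\|f_1\|_2\|f_2\|_2$. Write $n=n_0+\sum_{j\ge1}n_j$, where $n_j$ is the restriction to $r_j\le4$. Since $A$ is constant on each ball $r_j\le5$,

$$\Phi(n_j,n_j)=0,\qquad|\Phi(n_j,n_0)|\lesssim vw^{-4}R,\qquad|\Phi(n_0,n_0)|\lesssim(v/w)\mathcal N.$$

For $2\Phi(n_j,n_k)$, use Eq. (11) with $\rho_j^2=n_j$, $f=(w/v)(V_j-V_k)\cdot\nabla U$ and $|m_j-N|\le\Delta+R$. The leading terms sum to $\dot W$. By the time derivative of Eq. (4), the linear terms sum to $-\sum_j\ddot V_j\cdot\xi_j$. This cancels the contribution of the balls $r_j\le5$ to the first integral, up to $O(vw^{-4}R)$. Multiplying by $w/v$ proves Eq. (14). ∎

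**Lemma 3 (dispersion of the radiation).** *If $L$ is large and $R\le\nu$ on $[0,s]$, with $\nu$ small, then $\int_0^s\mathcal N\,ds'\lesssim\nu^2$.*

*Proof.* Let $\beta$ be a smooth cutoff that vanishes where some $r_j\le3$ and equals $1$ where all $r_j\ge4$. Then

$$(i\partial_t+\tfrac12\nabla^2)(\beta\psi)=\mathcal V\beta\psi+\mathcal S,\qquad\|\mathcal S\|_2\lesssim\sqrt\nu/w.$$

On the support of $\beta$, the $L^{3/2}$ norm of $\mathcal V$ is $O(\nu+1/w)$. The first term comes from Sobolev's inequality on $\Omega$, and the second from the dipolar tails of the droplets.

The endpoint Strichartz estimate [20] bounds the $L^2_tL^6_x$ norm of a solution by the $L^2$ norm of its datum plus the $L^2_tL^{6/5}_x+L^1_tL^2_x$ norm of its source. The small potential term can be absorbed. On each interval $[t_i,t_{i+1}]$ of length $w(t_i)$, this gives $\int\|\beta\psi\|_6^2\,dt\lesssim\nu$.

Hölder's and Sobolev's inequalities give $\mathcal N\lesssim\nu\|\beta\psi\|_6^2$. Starting from $t_0=0$, we have $w(t_i)=L(1+v)^i$. Hence $\int\mathcal N\,ds'\lesssim\nu^2\sum_iv/w(t_i)\lesssim\nu^2$. ∎

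**Lemma 4 (exchange of atoms).** *If in addition $\int_0^s\mathcal D\,ds'\le\nu$, then*

$$\Delta(s)\le\Delta(0)+\frac{C\nu}{v}\min\big(1+\sqrt s,\ v^{-1}\big). \tag{16}$$

*Proof.* We have $\int\chi_jn=N_j+O(R)$, and its time derivative is $O(R/w)$. So $N_j$ changes by $O(\nu/v)$ up to $\tau_0$.

For $\tau\ge\tau_0$, use $\Theta(Y)=\chi(|Y-u_j|/3\kappa)$, for which $\int\Theta n=N_j+O(R)$. Its gradient is supported outside all balls $r_k\le5$, in a shell where $\mathrm{Hess}\,\varphi$ is the identity. The continuity equation gives

$$\Big|\frac d{ds}\int\Theta n\Big|=\frac1v\Big|\int\nabla_Y\Theta\cdot\mathrm{Im}\,\bar\psi D\psi\Big|\lesssim\frac{\sqrt{R\mathcal D}}v.$$

The Cauchy-Schwarz inequality in $s$ yields the first bound.

For the second bound, apply Eq. (15) to $A^\Theta=v\nabla_Y\Theta$ and $B^\Theta=v^2(Y\cdot\nabla_Y\Theta-\Theta)$. The quantity $Z=\int(B^\Theta n-A^\Theta\cdot J)$ equals $-v^2N_j+O(vR)$. Since $A^\Theta$ vanishes on every ball $r_k\le5$, the estimates of Lemma 2 give $|dZ/ds|\lesssim\mathcal D+\mathcal N+e^{-2s}R$. By Lemma 3, $v^2N_j$ changes by $O(\nu)$. ∎

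It remains to control the positions and close the estimates. We have $|\nabla\sigma|^2\lesssim\sigma$. Also, $(\partial_t+A\cdot\nabla)\sigma$ vanishes on the balls $r_j\le4$ and is $O(vw)$ elsewhere. The continuity equation therefore gives $|\dot I|\lesssim\sqrt I(\sqrt T+v\sqrt R)$. With Lemma 1,

$$\frac{dP}{ds}\le-P+\frac{CG}{v^2}. \tag{17}$$

Since $w^{-5}I=v^2e^{-3s}P$, integration gives

$$w^{-5}I(s)+\int_0^sw^{-5}I\,ds'\lesssim v^2P(0)+\int_0^se^{-3s'}G\,ds'. \tag{18}$$

Put $\varepsilon=\eta v=\delta+L^{-5/2}$. Equation (5) implies $\Delta(0)\lesssim\delta+e^{-cL}$ and $I(0)\lesssim1+L^5\delta^2$, so $v^2P(0)\lesssim\varepsilon^2$. At the unperturbed sum in Eq. (5), the cancellation in Lemma 1 gives $F=O(L^{-5}+\delta^2)$. The stationary equation shows that the first variation of $F$ there is $O(L^{-3})$. Its second variation is bounded on bounded sets of $H^1$. Hence $F(0)\lesssim L^{-5}+L^{-3}\delta+\delta^2$, and $G(0)\lesssim\varepsilon^2$.

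Let $\Lambda$ be a large constant. Consider an interval starting at $s=0$ on which

$$G+\int_0^s\mathcal D\,ds'\le\Lambda\varepsilon^2,\qquad P\le P_0,\qquad\Lambda\eta(1+\sqrt s)\le1.$$

Lemmas 1 and 4 give $\Delta\lesssim\varepsilon$. Because $v^2\le\varepsilon$, also $w^{-3}\Delta\lesssim\varepsilon^2e^{-3s}$. Lemma 3 gives $\int\mathcal N\,ds'\lesssim\varepsilon^2$. These constants are independent of $\Lambda$. Integrating Eq. (14), and using Eq. (18) and $F\ge-CG_0$, we find

$$G(s)+\int_0^s\mathcal D\,ds'\le C_1\varepsilon^2+C_1\int_0^se^{-2s'}G\,ds', \tag{19}$$

with $C_1$ independent of $\Lambda$. By Gronwall's inequality, the left side is at most $C_1e^{C_1/2}\varepsilon^2$. Equation (17) gives $P\lesssim\Lambda\eta^2$.

Choose $\Lambda\ge2C_1e^{C_1/2}$, and then $c$ small. The first two assumptions are then strictly improved, so by continuity they hold whenever the third does. This covers $\tau\le\exp(c/\eta^2)$ and proves Eq. (6).

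For the shapes, take the cutoffs of the fourth layer. Equation (13) gives

$$E[e^{-iV_j\cdot x}\theta_j\psi]\le e(m_j)+C\varepsilon^2,\qquad m_j=N+O(\varepsilon),\qquad\Big\|\psi-\sum_{j\ge1}\theta_j\psi\Big\|_{H^1}\lesssim\varepsilon.$$

It thus suffices that minimizing sequences converge in $H^1$, up to translations and subsequences. Such a sequence cannot vanish in $L^4$, since $e(N)<0$. After translation, it has a weak limit $\phi$ with atom number $m>0$. The Brezis-Lieb lemma gives $e(N)\ge E[\phi]+e(N-m)$. If $m<N$, dilation gives $E[\phi]>(m/N)e(N)$, while concavity gives $e(N-m)\ge(1-m/N)e(N)$, a contradiction. So $m=N$, and convergence of the energies implies strong convergence.

The restriction on $s$ was needed only to bound $\Delta$. In case (a), uniqueness preserves the symmetry, so all $N_j$ are equal. Conservation of atoms then gives $\Delta\lesssim\delta+e^{-cL}+R\lesssim\varepsilon$ for every $s$, and the argument extends to all times.

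In case (b) we use the second bound in Eq. (16). This requires an excess energy well below $v^4=L^{-6}$, so we must extract the quadrupole term, of order $L^{-5}$, from Eq. (11). Define $\Pi_{il}=\int x_ix_lQ^2$ and

$$\tilde I=\sum_j\Big|\int\chi_j(x-z_j)n\Big|^2,\qquad h=\min_{|\zeta_j|\le\kappa w/2}\Big\|\rho-\sum_jQ(\cdot-z_j-\zeta_j)\Big\|_2^2.$$

Let $\zeta$ denote the minimizing shifts. For $h\lesssim1$ we have $|\zeta|^2\lesssim\tilde I+w^2h+e^{-cw}$.

The second-order Taylor remainder in Eq. (11) has kernel $O\big(w^{-5}(|x-z_j|^2+|x'-z_k|^2)\big)$. Replacing each $\rho_j$ in it by the translate of $Q$ costs $O\big(w^{-5}[(1+|\zeta|^2)\sqrt h+w^2h+e^{-cw}]\big)$. For the translates, expand to fourth order. The odd moments of $Q^2$ vanish, so the remainder equals $N\Pi:\nabla\nabla f(z_{jk})+O(w^{-5}|\zeta|^2+w^{-7})$. Since $w^{-5}\sqrt h\le w^{-7}+w^{-3}h$, we may make the following replacement in Eq. (11):

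$$O(w^{-5}I)\ \longrightarrow\ N\Pi:\nabla\nabla f(z_{jk})+O(w^{-5}\tilde I+w^{-7}+w^{-3}h). \tag{20}$$

Now add $N\sum_{j<k}\Pi:\nabla\nabla U(z_{jk})$ to $W$, and replace $I$ by $\tilde I$ in $G_0$. Call the resulting quantities $\tilde F$ and $\tilde G$. When $\tilde G$ and $P$ are small and $L$ is large, the original Eq. (12) shows that the $X_j$ are small. Condition (H) then gives, for each layer,

$$h\lesssim\sum_jX_j+\Delta^2+\|\rho_0\|_2^2.$$

The shifts are admissible because $P$ is small.

The error $w^{-3}h$ is therefore absorbed in Eq. (12). Lemma 1 holds for $\tilde F,\tilde G$, and also gives $h\lesssim\tilde G$. In Lemma 2, the new term in Eq. (20) is exactly the time derivative of the addition to $W$. So Eq. (14) holds for $\tilde F$, with $\tilde I$ in place of $I$ and the extra errors $w^{-7}+e^{-3s}\tilde G$. The continuity equation gives $|d\tilde I/dt|\lesssim\sqrt{\tilde I}(\sqrt T+vR)$. Thus Eqs. (17) and (18) hold with $\tilde G$, for both $I$ and $\tilde I$.

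By Eq. (20), the initial estimates become

$$\tilde G(0)+L^{-5}\tilde I(0)\lesssim\tilde\varepsilon^2,\qquad\tilde\varepsilon^2=\delta^2+v^2\delta+L^{-7}.$$

Repeat the continuity argument with $\tilde G$ and $\tilde\varepsilon$. Since $\tilde\varepsilon^2/v^4\le c^2+c+1/L$, we can arrange $\Lambda\tilde\varepsilon\le v^2$ and $\Lambda v\le1$. For every $s$, the second bound in Eq. (16) gives $\Delta\lesssim\tilde\varepsilon$. The first bound gives

$$w^{-3}\Delta\lesssim\big[v^2\delta+L^{-7}+\Lambda v\tilde\varepsilon^2(1+\sqrt s)\big]e^{-3s}\lesssim\tilde\varepsilon^2e^{-2s}.$$

Hence Eq. (19) holds for $\tilde G,\tilde\varepsilon$ with no restriction on $s$. As $\tilde\varepsilon\lesssim\varepsilon$, Eq. (17) still gives $P\lesssim\eta^2$, and all conclusions follow. This proves the theorem. ∎

In summary, a widely spaced crystal of equal dipolar droplets survives release for exponentially long times, and forever in cases (a) and (b). A droplet released from equilibrium at distance $r$ from the center of a round trap reaches the speed $\sqrt{2/3}\,\omega r$, with relative error $O(\eta)$ on the velocity scale of the crystal. This law is the same for three-body and LHY stabilization. Survival in flight therefore cannot separate the two mechanisms as proposed in Ref. [2], a point already indicated for single droplets by Refs. [6,7].

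The theorem requires a spacing large compared with the droplet size and populations equal up to $O(L^{-3/2})$. We have not computed its constants, so we do not claim that it covers the parameters of Ref. [1]. Atom loss, substantially unequal droplets, and infinite times without (a) or (b) remain open.
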